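\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Defocusing vector NLS on the half-line:\\[4pt] large solutions beyond integrable\\[4pt] boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
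We determine the large time behaviour of the defocusing vector nonlinear Schr\"odinger equation on the half-line for every self-adjoint boundary condition with at most one bound state energy. The boundary condition need not be integrable. Every solution of finite energy, whatever its size, converges uniformly to an explicit compact family of boundary solitons. The boundary selects their polarization and caps their mass. For an arbitrary self-adjoint boundary condition, the same holds below an explicit energy level. The proof rests on a convexity property of the Marchenko equation. Combined with the absence of radiation, it yields a positivity which replaces the missing conserved quantities.
\end{abstract}
AMS classification: 35Q55, 35B40, 37K15, 37K40.

\section{Introduction}

The vector nonlinear Schr\"odinger equation (VNLS) was solved on the line by Manakov \cite{Man}. On the half-line it keeps its Lax pair whatever happens at the end point, but it keeps its conserved quantities only for special boundary conditions. In the scalar case every Robin condition is of this kind \cite{Skl,BT}. The vector case was taken up in \cite{HS} and then by Caudrelier and Zhang \cite{CZ}. They found two integrable families, set up inverse scattering for them, and observed that the boundary can act as a polarizer. Multi-soliton solutions followed in \cite{CZ2,ZZ}. It was also pointed out in \cite{CZ} that the linear equation has one self-adjoint boundary condition for each unitary matrix $U$, and evidence was given that most of these lose the higher charges once the nonlinearity is present. This leaves open what solutions do for such boundary conditions. No mirror image is available. The method of Fokas \cite{Fok} requires control of the unknown boundary values, and these need not even decay when the boundary has a bound state. A recent discussion of this difficulty is given in \cite{AK}.

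The question is a case of the soliton resolution conjecture, on which little is known for Schr\"odinger equations outside the integrable setting; see \cite{HJW}. The closest results are of three kinds. Deift and Park \cite{DP} obtained precise asymptotics near a soliton for the scalar focusing Robin problem, which is integrable. Small solutions with an attractive point interaction were treated in \cite{MMS,CM}. For large solutions of defocusing equations with a potential, Tao \cite{Tao} found a compact attractor for radial data in dimensions at least $11$, and Soffer and Stewart \cite{SS} isolated a weakly localized part in dimension one. In these last two works the part which stays behind is not identified.

The goal of this paper is to identify it for the defocusing VNLS. Theorem \ref{main} shows that, if the boundary has at most one bound state energy, what stays behind is always a single explicit soliton. No smallness, weight, genericity or Fermi golden rule is assumed.

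The idea can be described informally. The Marchenko kernel $f$ of a solution obeys the free Schr\"odinger equation. If nothing is radiated, $f$ is made of evanescent waves $e^{-\eta y+i\eta^2t}$, so its time frequencies have one sign. That limit trajectories avoid the radiative frequencies is familiar from the work of Komech and Kopylova \cite{KK}. Averaging such an $f$ in time against the Poisson kernel is the same as running the heat equation backwards in $y$. Now the mass of each component, and also a suitable form of the energy, turn out to be \emph{convex} functions of $f$. By Jensen's inequality, used as in \cite{CC}, averaging cannot increase a conserved convex function. On the other hand, the backward heat flow increases norms under a Dirichlet or repulsive condition. These two facts are compatible only for a soliton. We have not met this use of convexity elsewhere.

Section \ref{scat} collects the scattering theory of compactly supported potentials. Section \ref{half} contains the main result and its proof. Section \ref{ex} spells out the case of two components, and Section \ref{concl} lists what remains open.

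We study the following problem for $R(x,t)\in\CC^n$, $x\ge0$:
\begin{equation}\label{nls}
iR_t+R_{xx}-2|R|^2R=0,\qquad (U-I_n)R(0,t)+i(U+I_n)R_x(0,t)=0,
\end{equation}
with $R(x,0)=R_0(x)$. In a basis where $U={\rm diag}(e^{i\vartheta_j})$, the boundary condition reads
\begin{equation}\label{bc}
R_{jx}(0,t)+d_jR_j(0,t)=0,\qquad d_j=\tan(\vartheta_j/2).
\end{equation}
The Dirichlet condition is written $d_j=-\infty$, and such indices are omitted from sums involving $d_j$. The bound state energies of the linear problem are the numbers $-d_j^2$ with $d_j>0$. The energy space $\cX$ consists of the functions in $H^1(\RR_+;\CC^n)$ whose Dirichlet components vanish at $0$. The energy is
\[
E(R)=\int_0^\infty\big(|R_x|^2+|R|^4\big)dx-\sum_jd_j|R_j(0)|^2 .
\]

The nonlinearity is Lipschitz on bounded sets of $\cX$, so the standard theory \cite{Caz} applies. Each $R_0\in\cX$ gives a global solution in $C(\RR;\cX)$. It is unique among weak solutions bounded in $\cX$ and depends continuously on $R_0$. It conserves $E$, and also $\int R_i\bar R_j\,dx$ whenever $d_i=d_j$. Hence $R$ is bounded in $\cX$, $R_t$ is bounded in the dual of $\cX$, and $R$ is bounded and uniformly continuous in $(x,t)$. The integral identities below are derived for data in the domain of the linear operator and extended by continuity. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\RR_+)$, the latter being antilinear in its first argument.

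\section{Vector NLS with a compactly supported potential}\label{scat}

In this section $u\in H^1(\RR_+;\CC^n)$ vanishes for $x\ge L$. Two classical facts are taken from the scattering theory of VNLS \cite[Chapter 4]{APT}: the trace formula \eqref{trace} and the Marchenko formula \eqref{GLM}. The rest is derived.

\subsection{Lax pair}

Let
\[
Q=\begin{pmatrix}0&u\\u^\dagger&0\end{pmatrix},\qquad \Sigma_3=\begin{pmatrix}I_n&0\\0&-1\end{pmatrix},
\]
\[
\cU=-ik\Sigma_3+Q,\qquad \cV=-2ik^2\Sigma_3+2kQ-iQ_x\Sigma_3-iQ^2\Sigma_3 .
\]
When $u$ depends on time, without necessarily solving VNLS, one has
\begin{equation}\label{curv}
\cU_t-\cV_x+[\cU,\cV]=\cF\equiv\begin{pmatrix}0&F\\F^\dagger&0\end{pmatrix},\qquad F=u_t-iu_{xx}+2i|u|^2u .
\end{equation}

\subsection{Direct scattering problem}

Solutions of $\psi_x=\cU\psi$ satisfy $(\psi^\dagger\Sigma_3\psi)_x=2\Im k\,|\psi|^2$. Take the solution equal to $\binom01$ at $x=0$, and let $\varrho$ be the ratio of its upper block to its last entry. For $\Im k\le0$ this ratio is analytic in $k$ and satisfies
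\[
|\varrho|<1,\qquad \varrho_x=-2ik\varrho+u-\varrho\,u^\dagger\varrho,\qquad \varrho(0,k)=0 .
\]
The reflection coefficient $\hat f$ and the Marchenko kernel $f$ are defined by
\[
\hat f(k)=e^{2ikL}\varrho(L,k)=\int_{\RR}f(y)e^{2iky}dy .
\]
Then $f=0$ for $y>L$, $\sup_\RR|\hat f|<1$, and
\begin{equation}\label{trace}
\int_\RR|\hat f|^2dk\le-\int_\RR\log(1-|\hat f|^2)\,dk=\pi\|u\|^2 .
\end{equation}
An integration by parts and Gronwall's lemma give $\varrho=O(1/k)$, hence $\hat f=\hat u+O(k^{-2})$, with corresponding bounds for differences. So, for fixed $L$, the map $u\mapsto f|_{\RR_+}$ is Lipschitz from bounded sets of $H^1$ to $H^1$.

Let $\Psi$ be the matrix solution of $\Psi_x=\cU\Psi$ equal to $e^{-ikx\Sigma_3}$ for $x\ge L$, and put
\[
\psi=\Psi\binom{\hat f}{1},\qquad \xi=(I_n,-\hat f)\,\Psi^{-1}.
\]
Then $\psi=e^{ikx}\alpha\binom\varrho1$ and $\xi=e^{ikx}A\,(I_n,-\varrho)$, where $\alpha_x=u^\dagger\varrho\,\alpha$, $A_x=A\varrho u^\dagger$, $\alpha(L)=1$ and $A(L)=I_n$. In particular, $e^{-ikx}\psi$ and $e^{-ikx}\xi$ are bounded and analytic in the lower half-plane.

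\begin{proposition}\label{evol}
Let $u$ depend on time, with $u\in L^2_{\rm loc}(\RR;H^3)$ and $u_t\in L^2_{\rm loc}(\RR;H^1)$. Suppose that $F$ is supported in $[L/2,L]$ and that $\|u\|^2+L\int_{L/2}^L|u|^2\le C_0$. Then
\begin{equation}\label{free}
f_t=if''+e\quad\text{for }y>0,\qquad \|e\|\le C\|F\|,\qquad \|e\|_{H^1}\le C\|F\|_{H^1},
\end{equation}
where $C$ depends only on $C_0$ and $n$.
\end{proposition}
\prf By \eqref{curv}, the $x$-derivative of $\xi(\psi_t-\cV\psi)$ is $\xi\cF\psi$. At $x=0$ we have $\xi\psi_t=0$, because $\varrho=0$ there. Integrating over $[0,L]$ gives
\[
\hat f_t+4ik^2\hat f=\hat e-(\xi\cV\psi)|_{x=0},\qquad \hat e=\int_{L/2}^L\xi\cF\psi\,dx .
\]
The boundary term is analytic and polynomially bounded in the lower half-plane. It is therefore the transform of a distribution supported in $y\le0$, and the equation follows.

Write $\Psi=e^{-ikx\Sigma_3}(I+S)$, and let $k$ be real and $x\in[L/2,L]$. Since $\int_{L/2}^L|u|\le C$, the matrices $(I+S)^{\pm1}$ are bounded. Plancherel's theorem and Gronwall's lemma give $\|S(x,\cdot)\|_{L^2(dk)}\le CL^{-1/2}$. Apply Plancherel's theorem to the part of $\hat e$ which does not contain $S$. This gives
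\[
\|\hat e\|_{L^2(dk)}\le C\|F\|+CL^{-1/2}\|F\|_{L^1}\le C\|F\| .
\]
Next, integrating $\partial_x(\xi\cF\Sigma_3\psi)$ yields
\[
2ik\hat e=\int_{L/2}^L\xi\big(\cF_x\Sigma_3+[\cF\Sigma_3,Q]\big)\psi\,dx .
\]
The first term is treated as before. The commutator is block diagonal, so its contribution to the integrand is at most $C|u||F|(|\hat f|+|S|)$. By \eqref{trace}, it contributes at most $C\|F\|$ to the $L^2(dk)$ norm.
\finprf

\subsection{Inverse scattering problem}

For $v:\RR_+\to\CC^n$ vanishing beyond $L$, define $\Gamma_v:L^2(\RR_+;\CC^n)\to L^2(\RR_+)$ by
\begin{equation}\label{hankel}
(\Gamma_vg)(y)=\int_0^\infty v(y+s)^tg(s)\,ds .
\end{equation}
Its Hilbert--Schmidt norm is at most $\sqrt L\,\|v\|$. Also $\|\Gamma_f\|\le\sup|\hat f|<1$. The operator $K=\Gamma_f\Gamma_f^*$ has kernel $K(y,z)=\int_0^\infty f(y+s)^t\bar f(z+s)\,ds$. Let $K_x$ be its compression to $L^2(x,\infty)$. For a scalar function $\phi$, set
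\[
h_x^\phi=(I-K_x)^{-1}\phi,\qquad (T\phi)(x)=h_x^\phi(x).
\]
The analyticity of $\psi$ and $\xi$ becomes the Marchenko equation after Fourier transformation. In the present normalization the reconstruction formula is
\begin{equation}\label{GLM}
u_j=Tf_j,\qquad j=1,\dots,n .
\end{equation}

\begin{proposition}\label{ident}
Assume that $f\in H^2(\RR_+)$. Let $\phi\in H^1(\RR_+)$ vanish beyond $L$, and put $h=(I-K)^{-1}\phi$ and $\chi=T\phi$. Then:
\begin{enumerate}
\item[(i)] $\langle\phi,h\rangle=\|\chi\|^2$, and $Tf_j'=(u_x+Gu)_j$, where $G(x)=\int_x^\infty uu^\dagger$;
\item[(ii)] $h(0)=\chi(0)$, and $h'(0)=\chi'(0)+\|u\|^2\chi(0)$ if $\phi\in H^2$;
\item[(iii)] $\sup_{[0,Y]}|\chi|\le C\sup_{[0,Y]}|h|$, where $C$ depends only on $Y$ and on a bound for $\|u\|$;
\item[(iv)] $\|h\|\le\|\chi\|+\sqrt N\,\|\chi\|_{L^1}$, where $N=\int_0^\infty|u(s)|^2\exp\big(2\int_0^s|u|\big)ds$.
\end{enumerate}
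\end{proposition}
\prf Let $\kappa_x=(I-K_x)^{-1}K(\cdot,x)$, so that $T\phi(x)=\phi(x)+\int_x^\infty\bar\kappa_x\phi$. Differentiate the equation $h_x^\phi=\phi+K_xh_x^\phi$ in $x$ and in $y$. Using $(\partial_y+\partial_z)K(y,z)=-f(y)^t\bar f(z)$, one finds
\begin{equation}\label{dh}
\partial_xh_x^\phi=-\chi(x)\kappa_x,\qquad
\partial_yh_x^\phi=h_x^{\phi'}+\chi(x)\kappa_x-\sum_ih_x^{f_i}\int_x^\infty\bar f_ih_x^\phi .
\end{equation}
The first relation shows that $\int_x^\infty\bar\phi_1h_x^{\phi_2}$ has derivative $-\overline{T\phi_1}\,T\phi_2$. The sum of the two relations at $y=x$ then gives $\chi'=T\phi'-\sum_iu_i\int_x^\infty\bar u_i\chi$. This proves (i).

Applying \eqref{dh} to $K(\cdot,x)$ gives
\begin{equation}\label{dk}
(\partial_x+\partial_y)\kappa_x(y)=-\sum_i\bar u_i(x)h_x^{f_i}(y).
\end{equation}
Hence $\kappa_x(x)=\int_x^\infty|u|^2$, and (ii) follows from the first relation in \eqref{dh}. That relation also integrates to
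\begin{equation}\label{volt}
h_x^\phi(y)=\chi(y)+\int_x^y\kappa_s(y)\chi(s)\,ds .
\end{equation}
Insert \eqref{volt} for $\phi=f_i$ in \eqref{dk}. Then $b(r)=\sup_x|\kappa_x(x+r)|$ satisfies $b(r)\le\|u\|^2(1+\int_0^rb)$. So $b(r)\le\|u\|^2\exp(r\|u\|^2)$, and (iii) follows from \eqref{volt} and Gronwall's lemma.

Finally, let $\nu(x)=\int_x^\infty\big(|\kappa_x|^2+\sum_i|h_x^{f_i}|^2\big)dy$. By \eqref{dh} and \eqref{dk}, $-\nu'\le|u|^2+2|u|\nu$. Thus $\nu\le N$, and (iv) follows from \eqref{volt} and Minkowski's inequality.
\finprf

The defocusing sign enters through $\|\Gamma_f\|<1$. Completing squares gives
\begin{equation}\label{convex}
\|T\phi\|^2=\max_{h,\,g}\Big\{2\Re\langle h,\phi+\Gamma_fg\rangle-\|h\|^2-\|g\|^2\Big\},
\end{equation}
the maximum being attained at $h=(I-K)^{-1}\phi$, $g=\Gamma_f^*h$. The expression in braces is affine in $(\phi,f)$. So $\|T\phi\|^2$ is \emph{jointly convex} in $(\phi,f)$.

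\section{Vector NLS on the half-line}\label{half}

\subsection{Boundary solitons and the main result}

Let $d$ be the largest of the $d_j$. Let $d'$ be the largest of those which differ from $d$, with $d'=-\infty$ if there is none. The boundary has at most one bound state energy exactly when $d'\le0$.

For $d>0$ and $0\le\eta\le d$, put
\[
\varphi_\eta(x)=\frac{\sqrt{d^2-\eta^2}}{\cosh\eta x+(d/\eta)\sinh\eta x},\qquad\text{so that}\quad \varphi_0(x)=\frac1{x+1/d},\quad \varphi_d=0 .
\]
Let $\cS$ be the set of functions $p\,\varphi_\eta$, where $p$ is a unit vector with $p_j=0$ unless $d_j=d$. For $d\le0$, put $\cS=\{0\}$. The functions $e^{i\eta^2t}p\,\varphi_\eta$ solve \eqref{nls}, and we call them boundary solitons. Their mass is $M=d-\eta$ and their energy is
\[
E_*(M)=\tfrac13\big((d-M)^3-d^3\big),
\]
a strictly decreasing function of $M\in\RR$.

For $d>0$ and any $R\in\cX$ with $\|R\|^2=M$, an integration by parts gives the Bogomolny identity
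\begin{equation}\label{bog}
E(R)=E_*(M)+\Big\|R_x+\Big(d-\int_0^x|R|^2\Big)R\Big\|^2+\sum_j(d-d_j)|R_j(0)|^2 .
\end{equation}
So $E(R)\ge E_*(M)$. Solving the first order equation shows that equality holds exactly on $\cS$.

\begin{theorem}\label{main}
Let $R$ be the solution of \eqref{nls} with initial value $R_0\in\cX$. Assume either that $d'\le0$, or that $d'>0$ and $E(R_0)<E_*(d')$. Then
\[
\lim_{t\to\infty}\ \inf_{S\in\cS}\ \sup_{x\ge0}\,|R(x,t)-S(x)|=0 .
\]
\end{theorem}

Call \emph{limit state} of $R$ any locally uniform limit $w(x,t)$ of $R(x,t_l+t)$ with $t_l\to\infty$. By Ascoli's theorem, every sequence $t_l\to\infty$ has a subsequence along which such a limit exists. A limit state is a global solution of \eqref{nls}, and $E(w)\le E(R_0)$ by lower semicontinuity. Theorem \ref{main} will follow from a rigidity statement which holds for every $U$ and every $R_0\in\cX$.

\begin{theorem}\label{rigid}
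Let $w$ be a limit state with mass $M=\|w\|^2>0$. Then $w_j=0$ for every $j$ with $d_j<M$. In particular $M\le d$. If $M>d'$, then $w$ is a boundary soliton.
\end{theorem}

From now on, constants may depend on $R_0$ and on $U$.

\subsection{The solution far from the boundary}

We use an interaction Morawetz estimate \cite{PV}, localized away from the boundary in the spirit of \cite{SS}.

\begin{proposition}\label{far}
One has
\begin{equation}\label{decay}
\lim_{X\to\infty}\ \limsup_{t\to\infty}\ \sup_{x\ge X}|R(x,t)|=0 .
\end{equation}
Every limit state satisfies, for all $t_0\in\RR$ and $X\ge2$,
\begin{gather}
\int_{t_0-X^2}^{t_0+X^2}\int_{X/2}^{4X}\big(|w_x|^2+|w|^4\big)dx\,dt\le\frac CX,\label{box}\\
\int_X^\infty|w(x,t_0)|^2dx\le\frac CX,\qquad |w(X,t_0)|^2\le\frac{C\log X}{X^2}.\label{tail}
\end{gather}
\end{proposition}
\prf Let $\rho=|R|^2$ and $J=2\Im R^\dagger R_x$. Then
\begin{equation}\label{laws}
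\rho_t+J_x=0,\qquad J|_{x=0}=0,\qquad J_t+\big(4|R_x|^2+2\rho^2-\rho_{xx}\big)_x=0 .
\end{equation}
Take $0\le\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,4]$. Put
\[
A=\int_0^{x/Y}\zeta^4,\qquad \Xi=1+\int_0^x\rho,\qquad I(t,Y)=\int_0^\infty A\,\Xi\,J\,dx .
\]
Then $|I|\le C$ and $|\partial_YI|\le C/Y$. Along a curve $Y(t)\ge1$ with $|\dot Y|\le1/Y$, the laws \eqref{laws} give
\begin{align*}
\frac{dI}{dt}={}&\int A\big(4\rho|R_x|^2-J^2+\rho_x^2+2\rho^3\big)+\int A_x\Xi\big(4|R_x|^2+2\rho^2\big)\\
&-\int\big(2A_{xx}\rho^2+A_{xxx}\Xi\rho-A_t\Xi J\big).
\end{align*}
Here $J^2\le4\rho|R_x|^2$ and $A_x=\zeta^4/Y$, with $\zeta$ evaluated at $x/Y$. Since $\rho$ is bounded, the last integrand is at most
\[
C\big(Y^{-2}\zeta^3\rho^{3/2}+Y^{-3}\zeta^2\rho+Y^{-2}\zeta^4\rho^{1/2}|R_x|\big)\le Y^{-1}\zeta^4\big(|R_x|^2+\rho^2\big)+CY^{-5}
\]
in modulus, by Young's inequality. It is supported in an interval of length $CY$. Therefore
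\begin{equation}\label{mor}
\frac{dI}{dt}\ge\int A\rho^3+\frac1Y\int\zeta^4\big(|R_x|^2+\rho^2\big)-\frac C{Y^4}.
\end{equation}

Taking $Y=\sqrt t$ shows that $I(t,\sqrt t)$ has a limit $I_\infty$. Now take $Y=(X^2+|t-t_0|)^{1/2}$ and integrate \eqref{mor} over $[t_0/2,\infty)$. The value of $I$ at the upper end is $I_\infty$. Its value at the lower end tends to $I_\infty$ as $t_0\to\infty$. Since $\int Y^{-4}dt\le2/X^2$, we obtain
\[
\limsup_{t_0\to\infty}\int_{t_0-X^2}^{t_0+X^2}\Big(\int_X^\infty\rho^3\,dx+\frac1X\int_{X/2}^{4X}\big(|R_x|^2+\rho^2\big)dx\Big)dt\le\frac C{X^2}.
\]
This gives \eqref{decay} by uniform continuity, and \eqref{box} by lower semicontinuity.

Let $\beta$ be a cut-off at scale $X$, equal to $1$ on $[X,2X]$ and supported in $[X/2,4X]$. By \eqref{box}, the integral of $|w|^2$ over the rectangle in \eqref{box} is at most $CX$. So $\int\beta|w|^2dx$ has mean at most $C/X$ over $|t-t_0|\le X^2$. By \eqref{laws} and \eqref{box}, its total variation there is also at most $C/X$. A dyadic sum gives the first bound in \eqref{tail}.

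For the second bound, note that $\beta w$ solves the free equation on the line with a source whose $L^1$ norm is at most $CX^{-1/2}\epsilon(t)+CX^{-2}$. Here $\epsilon(t)^2$ is the inner integral in \eqref{box}, so $\epsilon\le C$ and $\int_{t_0-X^2}^{t_0}\epsilon^2dt\le C/X$. Duhamel's formula from time $t_0-X^2$ and the dispersive estimate give
\[
|w(X,t_0)|\le\frac CX+\frac C{\sqrt X}\int_0^{X^2}\frac{\epsilon(t_0-s)}{\sqrt s}\,ds\le\frac{C\sqrt{\log X}}X .
\]
In the last step we used $\epsilon\le C$ for $s\le X^{-2}$ and the Cauchy--Schwarz inequality for $s\ge X^{-2}$.
\finprf

\subsection{Time averages}

Fix a limit state $w^0$ with mass $M>0$. Let $\Omega$ be the closure of its time translates for locally uniform convergence. This is a compact metrizable set of limit states, on which time translation $\sigma_\tau$ acts continuously. By \eqref{tail}, the conserved integrals $\int w_i\bar w_j$ with $d_i=d_j$ are continuous on $\Omega$. So they are constant on $\Omega$.

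Let $\PP$ be any invariant probability measure on $\Omega$, with expectation $\EE$. A quantity built from $w\in\Omega$ and written without a time argument is evaluated at $t=0$ and regarded as a random variable. On square integrable random variables, scalar or Hilbert space valued, time translation is a unitary group $e^{i\tau D}$ with generator $D=-i\partial_t$.

\begin{proposition}\label{avg}
For every invariant $\PP$,
\begin{gather}
\EE|w(x)|^2\le\frac1{x^2},\qquad \EE\int_X^\infty|w_x|^2\le\frac C{X^3},\label{KO}\\
\EE\big(\|w_t\|_{H^1}^2+\|w\|_{H^3}^2\big)<\infty .\label{reg}
\end{gather}
If $\PP$ is a weak limit of the measures $\frac1T\int_0^T\delta_{\sigma_\tau w^0}\,d\tau$ with $T\to\infty$, then also
\begin{equation}\label{poh}
2E(w^0)=\EE\Big(\int_0^\infty|w|^4-\sum_jd_j|w_j(0)|^2\Big).
\end{equation}
\end{proposition}
\prf Let $r(x)=\EE|w(x)|^2$. Averaging the last law in \eqref{laws} gives
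\[
r''=\EE\big(4|w_x|^2+2|w|^4\big).
\]
There is no constant of integration, because $r$ and the right-hand side are integrable. So $r$ is convex and decreases to $0$. Where $r>0$, the Cauchy--Schwarz inequality gives $r''\ge r'^2/r+2r^2$. Thus $b=-r'/(2r)\ge0$ satisfies $b'\le-r$, and $b^2-r$ is non-increasing. Since $r$ decreases to $0$, we get $b^2\ge r$, that is, $(r^{-1/2})'\ge1$. This is the first bound in \eqref{KO}. The second follows from $4\,\EE\int_X^\infty|w_x|^2\le-r'(X)\le2r(X/2)/X$.

Let $v$ satisfy $iv_t+v_{xx}=P$ and \eqref{bc}. Let $a$ be a bounded smooth weight with $a(x)=x$ on $[0,Y]$, $0\le a'\le1$ and $|a''|\le C/Y$. The virial identity is
\begin{align}
\frac d{dt}\int a\Im v^\dagger v_x={}&2\int a'|v_x|^2-\sum_jd_j|v_j(0)|^2\nonumber\\
&+\Re\int a''v^\dagger v_x+\Re\int P^\dagger(2av_x+a'v).\label{vir}
\end{align}
Apply it to $v=\sigma_\tau w-w$. Then $|P|\le C|v|/(1+x)$ by \eqref{tail}. The left-hand side has zero mean, and letting $Y\to\infty$ gives
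\[
\EE\|v_x\|^2\le C\,\EE\big(\|v\|\|v_x\|+\|v\|^2\big),\qquad\text{so}\qquad \EE\|v\|_{H^1}^2\le C\,\EE\|v\|^2 .
\]
Since $w_t$ is bounded in the dual of $\cX$, we also have $\|v\|^2\le C|\tau|\,\|v\|_{H^1}$. Hence $\EE\|v\|_{H^1}^2\le C\tau^2$. So $w$ belongs to the domain of $D$ in $L^2(\Omega;H^1)$, and the equation gives \eqref{reg}.

Finally, apply \eqref{vir} to $v=w^0$. The last term is then $\int a'|w^0|^4$. By \eqref{box}, the mean over $[0,T]$ of $\int_Y^\infty(|w^0_x|^2+|w^0|^4)$ is at most $C/Y$ for $T\ge1$. Let $T\to\infty$ and then $Y\to\infty$. We find that
\[
2\|w^0_x\|^2+\int|w^0|^4-\sum_jd_j|w^0_j(0)|^2
\]
has time average zero. Subtract it from the constant $2E(w^0)$. What remains is a continuous function on $\Omega$, and \eqref{poh} follows.
\finprf

The constant $1$ in \eqref{KO} is attained asymptotically by $\varphi_0$. Its exact value matters below.

\subsection{The convexity inequality}

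A limit state need not be determined by its Marchenko kernel. Indeed, the kernel of $\varphi_\eta$ tends to zero as $\eta\to0$, although $\varphi_0\ne0$. We therefore truncate. Put
\[
u=\beta(x/X)\,w,
\]
where $0\le\beta\le1$ is smooth, equal to $1$ on $[0,1]$ and to $0$ near $[2,\infty)$. We apply Section \ref{scat} to $u$ with $L=2X$ and let $X\to\infty$.

Fix real constants $\mu$ and $\lambda_j$, with $j$ in some subset of $\{1,\dots,n\}$. For these $j$, define
\[
\phi_j=\mu f_j'+\lambda_jf_j,\qquad h_j=(I-K)^{-1}\phi_j,\qquad \chi_j=T\phi_j=\mu(u_x+Gu)_j+\lambda_ju_j .
\]
The last formula defines $\Phi(u)=\sum_j\|\chi_j\|^2$ as a $C^1$ function on all of $H^1$. Its derivative is bounded on bounded sets.

\begin{proposition}\label{key}
Suppose that $\Phi(w(\cdot,t))$ is independent of $t$ for each $w\in\Omega$. Then there are events $\Omega_X$ with $\liminf_{X\to\infty}\PP(\Omega_X)>0$, and random variables $r_X\to0$ in probability, such that on $\Omega_X$
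\begin{equation}\label{ineq}
\sum_j\Big(\tfrac12\|h_j'\|^2+\Re\,\overline{\chi_j(0)}\,\big(\chi_j'(0)+\|u\|^2\chi_j(0)\big)\Big)\le r_X .
\end{equation}
\end{proposition}
\prf The symbols $O$ and $o$ are understood in probability as $X\to\infty$. We write $\|\cdot\|_*$ for the norm of $L^2(\Omega\times\RR_+)$.

\emph{Step 1: the kernel almost solves the free equation.} Writing $\beta$ for $\beta(x/X)$, the error in \eqref{curv} is
\[
F=-i(2\beta_xw_x+\beta_{xx}w)-2i\beta(1-\beta^2)|w|^2w .
\]
It is supported in $[X,2X]$. By \eqref{tail} and \eqref{KO}, $\|F\|_*\le CX^{-5/2}\log X$. By \eqref{reg}, $\EE\int_X^{2X}|w_{xx}|^2\to0$, so $X\|F_x\|_*\to0$. Proposition \ref{evol} applies thanks to \eqref{tail} and \eqref{reg}. It gives
\begin{equation}\label{esmall}
Df=f''-ie,\qquad \|e\|_*\le CX^{-5/2}\log X,\qquad X\|e'\|_*\to0 .
\end{equation}
For fixed $X$ the map $u\mapsto f$ is Lipschitz. So $f$ lies in the domain of $D$ in $L^2(\Omega;H^1)$, and \eqref{esmall} shows that $f\in L^2(\Omega;H^3)$.

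\emph{Step 2: the negative frequencies are small.} Let $f_-$ and $e_-$ be the projections of $f$ and $e$ on the negative spectrum of $D$. Then
\[
f_-''+|D|f_-=ie_-,\qquad f_-=0\quad\text{for }y\ge2X .
\]
This is a wave equation in $L^2(\Omega)$, with $y$ in the role of time. The same equation holds for $f_-'$ with source $ie_-'$. The energy estimate gives, for $l=0,1$ and all $y\ge0$,
\begin{equation}\label{neg}
\big\|f_-^{(l+1)}(y)\big\|_{L^2(\Omega)}\le\sqrt{2X}\,\|e^{(l)}\|_*,\qquad \big\|f_-^{(l+1)}\big\|_*\le2X\|e^{(l)}\|_* .
\end{equation}
Moreover, with $\tilde e=e-2e_-$, which obeys the same bounds as $e$,
\begin{equation}\label{absD}
|D|f=f''-2f_-''-i\tilde e .
\end{equation}

\emph{Step 3: the size of $h_j$.} By \eqref{tail}, there is $C_1\ge1$ such that $\int_0^s|w|\le C_1\log(2+s)$ on all of $\Omega$. Put $\delta=1/(8C_1)$ and
\[
\Omega_X=\Big\{\int_0^{2X}|w|\le(1+\delta)\log X\Big\}.
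\]
By \eqref{KO}, $\EE\int_0^{2X}|w|\le\log X+C$. Markov's inequality gives $\liminf\PP(\Omega_X)\ge\delta/(1+\delta)$. Split the integral defining $N$ in Proposition \ref{ident} at $s=X^{4\delta}$. On $\Omega_X$ this gives
\[
N\le CX+CX^{-4\delta}X^{2+2\delta}\le CX^{2-2\delta}.
\]
Also $\|\chi_j\|\le C$. By \eqref{tail} and \eqref{KO}, $\|\chi_j\|_{L^1}=O(\log X)$. Proposition \ref{ident}(iv) now yields
\begin{equation}\label{hsize}
\|h_j\|=O(X^{1-\delta}\log X)\quad\text{on }\Omega_X .
\end{equation}

\emph{Step 4: Jensen's inequality.} For given $w$, put $g_j=\Gamma_f^*h_j$, so that $\|g_j\|\le\|h_j\|$. Define linear maps
\[
\cL_jv=\mu v_j'+\lambda_jv_j+\Gamma_vg_j .
\]
They commute with $\partial_y$, and $\cL_jf=h_j$. The pair $(h_j,g_j)$ is the maximizer in \eqref{convex} at time $0$. Use it as a trial pair at time $\tau$. Regarding $\Phi=\Phi(u)$ as a random variable, we get
\[
\Phi\circ\sigma_\tau-\Phi\ge2\Re\sum_j\big\langle h_j,\cL_j(f\circ\sigma_\tau-f)\big\rangle .
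\]
Integrate in $\tau$ against the Poisson kernel $s/(\pi(s^2+\tau^2))$, which represents $e^{-s|D|}$. Divide by $s$ and let $s\to0$ along a suitable sequence. Almost surely,
\begin{equation}\label{jensen}
2\Re\sum_j\big\langle h_j,\cL_j|D|f\big\rangle\ge|D|\Phi .
\end{equation}
The time derivative of $\Phi(u)$ is $\Phi'(\beta w)\beta w_t$. By \eqref{reg} and dominated convergence, it tends in $L^2(\Omega)$ to $\Phi'(w)w_t=0$. Since $|D|\Phi$ and $D\Phi$ have the same norm, $|D|\Phi=o(1)$.

Insert \eqref{absD} in \eqref{jensen} and integrate by parts once in $y$. With $q_j=\cL_jf_-'$, this gives
\begin{align*}
\sum_j\Big(\|h_j'\|^2+\Re\,\overline{h_j(0)}h_j'(0)\Big)\le\sum_j\Big(&2\|h_j'\|\|q_j\|+2|h_j(0)||q_j(0)|\\
&+\|h_j\|\|\cL_j\tilde e\|\Big)+o(1).
\end{align*}
On $\Omega_X$, the bounds \eqref{esmall}, \eqref{neg} and \eqref{hsize} give
\begin{align*}
\|q_j\|&\le C\|f_-'\|_{H^1}+\sqrt{2X}\,\|f_-'\|\|h_j\|=o(1)+O(X^{-\delta}\log^2X),\\
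|q_j(0)|&\le C\big(|f_-'(0)|+|f_-''(0)|\big)+\|f_-'\|\|h_j\|=o(1),\\
\|h_j\|\|\cL_j\tilde e\|&\le C\|h_j\|\|\tilde e\|_{H^1}+\sqrt{2X}\,\|\tilde e\|\|h_j\|^2=o(1).
\end{align*}
Also $h_j(0)=\chi_j(0)=O(1)$ by \eqref{reg}. Now use $2\|h_j'\|\|q_j\|\le\frac12\|h_j'\|^2+2\|q_j\|^2$ and Proposition \ref{ident}(ii). This proves \eqref{ineq}.
\finprf

\subsection{Proof of the theorems}

\noindent\underline{Proof of Theorem \ref{rigid}:}\ Let $w^0$ be the limit state in question. Proposition \ref{ident}(iii) gives, for each fixed $Y$ and uniformly in $X$,
\begin{equation}\label{local}
\sup_{[0,Y]}|\chi_j|\le C_Y\big(|\chi_j(0)|+\|h_j'\|\big).
\end{equation}

\emph{Components with $d_j<M$.} Apply Proposition \ref{key} to the single function $\phi_j=f_j$, with any invariant $\PP$. Then $\chi_j=u_j$, and $\Phi(w)=\|w_j\|^2$ is conserved. If $d_j$ is finite, the boundary term in \eqref{ineq} equals $(\|u\|^2-d_j)|w_j(0)|^2$, and $\|u\|^2\to M>d_j$ uniformly on $\Omega$. If $d_j=-\infty$, both the boundary term and $w_j(0)$ vanish. In either case, \eqref{ineq} and \eqref{local} show that there are points of $\Omega$ at which $\sup_{[0,Y]}|w_j|$ is arbitrarily small. Since $\|w_j\|^2$ is constant on $\Omega$, \eqref{tail} gives $\|w_j\|^2\le C/Y$ for all $Y\ge2$. So $w_j=0$ on $\Omega$. As $M>0$, some component survives, and thus $M\le d$.

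\emph{The remaining components.} Assume now that $M>d'$. Only components with $d_j=d$ remain, and we discard the others. Let $G_w(x)=\int_x^\infty ww^\dagger$. The matrix $G_w(0)$ is constant on $\Omega$, and we choose a basis in which it is diagonal. Put
\[
\Lambda=dI-G_w(0)={\rm diag}(\lambda_j),\qquad B(x)=\Lambda+G_w(x),\qquad z=w_x+Bw .
\]
Here $\Lambda\ge0$, because $M\le d$. We have $B_x=-ww^\dagger$ and $B(0)=dI$. So $z(0)=0$ by \eqref{bc}, and an integration by parts gives
\[
\|z\|^2=E(w)+\tfrac13{\rm tr}\big(d^3I-\Lambda^3\big).
\]
This is conserved. Hence Proposition \ref{key} applies to the family $\phi_j=f_j'+\lambda_jf_j$.

By \eqref{tail}, $\chi-z=O(1/X)$ uniformly on each $[0,Y]$. In particular $\chi(0)=O(1/X)$. By \eqref{reg}, $\chi'(0)$ is bounded in probability. So the boundary terms in \eqref{ineq} tend to zero in probability. By \eqref{local}, the events $\{\sup_{[0,Y]}|z|\le1/Y\}$ have probability bounded below by a positive constant independent of $Y$. They decrease as $Y$ grows, so $\PP(z=0)>0$.

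This holds for every invariant $\PP$. The event $\{z\ne0\}$ is invariant. If it had positive probability, conditioning on it would give an invariant measure contradicting what we have just proved. Hence $z=0$ almost surely.

Suppose that $z=0$. Then $w_x=-Bw$, so $B^2-ww^\dagger$ does not depend on $x$. Comparing $x=0$ with $x=\infty$ gives $\Lambda^2=d^2I-w(0)w(0)^\dagger$. Since $\Lambda\ge0$, the matrix $G_w(0)=dI-\Lambda$ has rank one. So $w$ takes its values in a fixed complex line. The equation $z=0$ then says that the square in \eqref{bog} vanishes. Thus, almost surely, $w=p\,\varphi_{d-M}$ for some unit vector $p$.

Finally, choose $\PP$ as in \eqref{poh}. A direct computation gives
\[
\int_0^\infty\varphi_{d-M}^4-d\,\varphi_{d-M}(0)^2=2E_*(M).
\]
So $E(w^0)=E_*(M)$. By \eqref{bog}, $w^0(\cdot,0)\in\cS$, and $w^0$ is a boundary soliton.
\finprf

\noindent\underline{Proof of Theorem \ref{main}:}\ Let $t_l\to\infty$. Along a subsequence, $R(\cdot,t_l+\cdot)$ converges to a limit state $w$ of mass $M$. By \eqref{decay}, $R(\cdot,t_l)\to w(\cdot,0)$ uniformly on $\RR_+$. It remains to see that $w(\cdot,0)\in\cS$.

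If $d'\le0$, then either $M=0$, or $M>d'$ and Theorem \ref{rigid} applies. In the other case, \eqref{bog} gives
\[
E_*(M)\le E(w)\le E(R_0)<E_*(d').
\]
So $M>d'$, and Theorem \ref{rigid} applies again.
\finprf

\section{Two components: the boundary as a polarizer}\label{ex}

Take $n=2$ and the condition $R_x(0,t)+HR(0,t)=0$, with
\[
H=V\begin{pmatrix}d&0\\0&d'\end{pmatrix}V^\dagger,\qquad V\text{ unitary},\qquad d>0\ge d'>-\infty .
\]
The eigenvalues of $H$ are distinct and finite, so this condition belongs to neither of the families of \cite{CZ}. Let $p_1,p_2$ be the columns of $V$. For every $R_0\in H^1$, Theorem \ref{main} provides functions $\gamma(t)\in\RR$ and $\eta(t)\in[0,d]$ such that
\[
\sup_{x\ge0}\big|R(x,t)-e^{i\gamma(t)}\varphi_{\eta(t)}(x)\,p_1\big|\to0 .
\]
The component along $p_2$ keeps its mass but tends to zero uniformly. So the field retained by the boundary is completely polarized along $p_1$, whatever the size and the initial polarization of the data. In \cite{CZ} a polarizing effect was found for a single reflected soliton of the focusing equation. Here a related effect governs all solutions.

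The retained mass can be located. Every limit state satisfies $E_*(M)\le E(R_0)$ and $M\le\|p_1^\dagger R_0\|^2$. Hence every limit point $M$ of $d-\eta(t)$ obeys
\[
d-\big(d^3+3E(R_0)\big)^{1/3}\le M\le\min\big(d,\ \|p_1^\dagger R_0\|^2\big).
\]
Data of negative energy therefore always leave a nonzero soliton, and no data leave a mass larger than $d$. As $R_0$ approaches a boundary soliton in $H^1$, both bounds approach its mass. So the family of solitons is asymptotically stable at each of its points, including the algebraically decaying soliton $\varphi_0$. When $d'>0$, the same argument applies to the solitons of mass larger than $d'$, because their energy is below $E_*(d')$.

\section{Conclusions}\label{concl}

For the defocusing VNLS with a self-adjoint boundary condition having at most one bound state energy, all finite energy solutions are attracted by the explicit compact set $\cS$. The Lax pair was used only in the bulk. The boundary condition entered only through the conservation of the masses and of the energy, and through the sign of the boundary term in \eqref{ineq}.

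Three questions are not settled here. First, when $d'>0$, limit states of mass at most $d'$ are not classified. They need not belong to $\cS$, since the solitons attached to $d'$ are such states. If several distinct $d_j$ are involved, the matrix $G_w(0)$ is no longer conserved, and the second half of the proof of Theorem \ref{rigid} does not apply. Second, we have proved convergence to the family $\cS$, but not convergence of the parameter $\eta(t)$. Third, the argument does not cover the focusing equation. There $I-K$ becomes $I+K$, and the convexity \eqref{convex} is lost.

\end{document}
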